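\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\af}{\mathbf a}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Distinguished involutions and Demazure products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\Gamma$ be a left cell of a Weyl group or an affine Weyl group, and let $y$ be a shortest element of $\Gamma$. Shi conjectured in 1990 that the distinguished involution of $\Gamma$ is the Demazure product $y^{-1}*y$. We disprove this in the symmetric group $S_{12}$. By parabolic restriction, the conjecture fails in every classical finite or affine type of rank at least $12$, and in almost all two-sided cells of $S_n$. We also prove a corrected statement for $S_n$: the distinguished involution is the greatest lower bound, in the Bruhat order, of the elements $y^{-1}*y$ with $y\in\Gamma$. This follows from a min--max formula for the Robinson--Schensted correspondence.
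\end{abstract}
\maketitle

\section{Introduction}

Kazhdan and Lusztig \cite{KL79} partitioned any Coxeter group $W$ into left cells. For Weyl groups and affine Weyl groups, Lusztig \cite{Lus87} showed that each left cell contains exactly one distinguished involution. The same holds for every Coxeter group of finite rank, by \cite[Chapter 15]{Lus03} together with the positivity theorem of Elias and Williamson \cite{EW14} and the boundedness theorem of Chen and Hu \cite{CH25}.

The definition of these involutions uses Kazhdan--Lusztig polynomials and the $\af$-function, and more direct descriptions have long been sought. Shi \cite{Shi88} found them in the lowest two-sided cell of an affine Weyl group. Chmutova and Ostrik \cite{CO02} computed those in canonical left cells in small rank, and Kim and Pylyavskyy \cite{KP19} described them in affine type $A$. Belolipetsky and Gunnells \cite{BG10} proposed a recursive construction from finite parabolic subgroups.

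Shi proposed a closed formula. Let $x*y$ denote the Demazure product of $x,y\in W$. It is the largest element occurring in the product of the corresponding standard basis elements of the Hecke algebra, and Shi denotes it by $\lambda(x,y)$.

\begin{conjecture}[{\cite[Conjecture 8.10]{Shi90}}]\label{conj}
Let $\Gamma$ be a left cell of a Weyl group or an affine Weyl group. If $y$ is a shortest element of $\Gamma$, then the distinguished involution of $\Gamma$ is $y^{-1}*y$.
\end{conjecture}

See also \cite{Shi06} for left cells containing a fully commutative element. In this paper we show that the conjecture is false, and we determine what remains true for symmetric groups.

\subsection{The counterexample}

Our first theorem shows that no choice of $y$ in the cell can rescue the formula.

\begin{theorem}\label{thm:main}
Let $d=(1,10)(2,9)(4,11)(6,12)(7,8)\in S_{12}$, and let $\Gamma$ be the left cell containing $d$.
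\begin{enumerate}
\item The element $d$ is the distinguished involution of $\Gamma$, and $y^{-1}*y\neq d$ for every $y\in\Gamma$.
\item Let $W$ be a Coxeter group of finite rank with a standard parabolic subgroup of type $A_{11}$. Then some distinguished involution of $W$ is not of the form $y^{-1}*y$ for any shortest element $y$ of any left cell.
\end{enumerate}
\end{theorem}

Thus Conjecture \ref{conj} fails in types $A_n,\widetilde A_n$ for $n\geq11$, and in types $B_n,D_n,\widetilde B_n,\widetilde C_n,\widetilde D_n$ for $n\geq12$. We do not claim that these ranks are minimal, and our argument does not decide the exceptional types.

For a left cell $\Gamma$ with distinguished involution $d$, define its \textbf{defect} by
\begin{equation}\label{eq:defect}
\delta(\Gamma)=2\min_{y\in\Gamma}\ell(y)-\ell(d)-\af(d).
\end{equation}
We show that $\delta(\Gamma)\geq0$, with equality exactly when Shi's formula holds for $\Gamma$. The defect is compatible with parabolic restriction, which gives the following. Here $p(n)$ is the number of partitions of $n$.

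\begin{corollary}\label{cor:many}
Let $n\geq12$.
\begin{enumerate}
\item At least $p(n-12)$ of the $p(n)$ two-sided cells of $S_n$ contain a left cell for which Conjecture \ref{conj} fails. This proportion tends to $1$.
\item Some left cell of $S_n$ has defect at least $\lfloor n/12\rfloor$.
\end{enumerate}
\end{corollary}

\subsection{The min--max theorem and some applications}

For $w\in S_n$ and $0\leq a,b\leq n$, put
\[
r_w(a,b)=\#\{k\leq a:w(k)>b\}.
\]
Then $x\leq w$ in the Bruhat order if and only if $r_x\leq r_w$ pointwise. For standard tableaux $P,Q$ of the same shape, let $w_{P,Q}$ be the permutation with insertion tableau $P$ and recording tableau $Q$.

The counterexample comes from two values of $r_d$ that no single Demazure product attains together. Our second theorem says that each value can be attained separately.

\begin{theorem}\label{thm:minmax}
Let $P,Q$ be standard tableaux of shape $\lambda\vdash n$. For all $0\leq a,b\leq n$,
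\[
r_{w_{P,Q}}(a,b)=\min_R\ r_{w_{P,R}\,*\,w_{R,Q}}(a,b),
\]
where $R$ runs over the standard tableaux of shape $\lambda$.
\end{theorem}

\begin{corollary}\label{cor:meet}
Let $\Gamma$ be a left cell of $S_n$ with distinguished involution $d$.
\begin{enumerate}
\item The set $\{y^{-1}*y:y\in\Gamma\}$ has greatest lower bound $d$ in the Bruhat order. Conjecture \ref{conj} holds for $\Gamma$ if and only if this set has a least element.
\item If $\Gamma$ has rectangular shape, then Conjecture \ref{conj} holds for $\Gamma$.
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{thm:minmax} combines Steinberg's description of the Robinson--Schensted correspondence \cite{Ste88} with the min--max theorem for noncommutative rank \cite{FR04,IQS17}. They are linked by the fact that the correspondence commutes with inflation of permutations.

The paper is arranged as follows. Section \ref{sec:prelim} collects the known results that we use. Section \ref{sec:defect} treats the defect for an arbitrary Coxeter group. Theorem \ref{thm:main} and Corollary \ref{cor:many} are proved in Section \ref{sec:example}. Section \ref{sec:springer} contains the geometric lemmas, from which we deduce Theorem \ref{thm:minmax} and Corollary \ref{cor:meet} in Section \ref{sec:minmax}.

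\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Lus03} for Hecke algebras and \cite{BB05} for symmetric groups.

\subsection{Hecke algebra}

Let $(W,S)$ be a Coxeter system with $S$ finite. The Demazure product is the associative product on $W$ with $s*w=\max(w,sw)$ and $w*s=\max(w,ws)$ for $s\in S$. It is monotone in each variable for the Bruhat order.

The Hecke algebra over $\bbZ[v,v^{-1}]$ has the Kazhdan--Lusztig basis $\{C_w\}$, which satisfies
\begin{equation}\label{eq:mult}
C_sC_w=\begin{cases}
(v+v^{-1})C_w,&sw<w,\\
C_{sw}+\sum_{sz<z<w}\mu(z,w)C_z,&sw>w,
\end{cases}
\end{equation}
with $\mu(z,w)\in\bbZ$. Write $C_xC_y=\sum_zh_{x,y,z}C_z$. Each $h_{x,y,z}$ is invariant under $v\mapsto v^{-1}$. Lusztig's function is $\af(z)=\max_{x,y}\deg h_{x,y,z}$.

\subsection{Cells and distinguished involutions}

We need three facts. The first two are contained in Lusztig's properties P6, P12 and P13 \cite[Chapters 14 and 15]{Lus03}, which hold here by \cite{EW14,CH25}. The third is due to Barbasch and Vogan for Weyl groups, and to Geck \cite{Gec03} in general.

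\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3em]
\item Each left cell $\Gamma$ contains a unique distinguished involution $d$, and $\deg h_{y^{-1},y,d}=\af(d)$ for all $y\in\Gamma$.
\item For $I\subseteq S$, the $\af$-function of $W_I$ is the restriction of that of $W$. Hence a distinguished involution of $W_I$ is distinguished in $W$.
\item Let $W^I$ be the set of minimal length representatives of $W/W_I$. If $\Gamma'$ is a left cell of $W_I$, then $W^I\Gamma'$ is a union of left cells of $W$.
\end{enumerate}

\subsection{Symmetric groups}

We identify $w\in S_n$ with the word $w(1)\cdots w(n)$, and write $P(w)$ and $Q(w)$ for its insertion and recording tableaux. We have $w_{P,Q}^{-1}=w_{Q,P}$. The left cells are the fibres of $Q$, and the two-sided cells are the fibres of the shape \cite{KL79}. Each left cell contains exactly one involution, which is therefore distinguished.

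Words with the same insertion tableau are called Knuth equivalent. This relation is preserved by restriction to the letters in an interval, and the restriction of $w$ to the letters $1,\dots,j$ has insertion tableau $P(w)|_{\leq j}$. Greene's theorem \cite{Gre74} states that the largest size of a union of $k$ increasing (resp. decreasing) subsequences of $w$ is the total length of the first $k$ rows (resp. columns) of $P(w)$.

The next formula is known; see \cite{Pfl22}. We include the short proof.

\begin{lemma}\label{lem:minplus}
For $x,y\in S_n$,
\[
r_{x*y}(a,b)=\min_{0\leq k\leq n}\bigl(r_y(a,k)+r_x(k,b)\bigr).
\]
\end{lemma}
\begin{proof}
The function $k\mapsto r_x(k,b)$ increases by steps of $0$ or $1$. Since $r_e(a,k)=\max(a-k,0)$, the formula holds for $y=e$.

Let $y=s_i$. Then $r_y=r_e$ except that $r_y(i,i)=1$. For $a\neq i$ the minimum is $r_x(a,b)$. For $a=i$ it is
\[
\min\bigl(1+r_x(i-1,b),\,r_x(i+1,b)\bigr).
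\]
These are the values of $r_{x*s_i}$, because $x*s_i$ is obtained from $x$ by putting the entries in positions $i,i+1$ in decreasing order. The general case follows by induction on $\ell(y)$, since both the Demazure product and the min-plus product are associative.
\end{proof}

\section{The defect of a left cell}\label{sec:defect}

\subsection{Demazure products and structure constants}

\begin{lemma}\label{lem:degree}
Let $x,y,z\in W$ with $h_{x,y,z}\neq0$. Then $z\leq x*y$ and
\[
\deg h_{x,y,z}\leq\ell(x)+\ell(y)-\ell(z).
\]
Equality holds if and only if $z=x*y$.
\end{lemma}
\begin{proof}
Put $\widetilde C_w=v^{\ell(w)}C_w$ and $\mathcal L=\bigoplus_w\bbZ[v]\widetilde C_w$. We claim that
\begin{equation}\label{eq:mod-v}
\widetilde C_x\widetilde C_y\in\widetilde C_{x*y}+v\mathcal L,
\end{equation}
and that only elements $z\leq x*y$ occur in this product. For $\ell(x)\leq1$ both claims follow from \eqref{eq:mult}. If $x=sx'>x'$, then \eqref{eq:mult} gives
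\[
\widetilde C_x=\widetilde C_s\widetilde C_{x'}-\sum_{su<u<x'}\mu(u,x')\,v^{\ell(x)-\ell(u)}\widetilde C_u,
\]
and all the exponents are positive. The claims follow by induction on $\ell(x)$, using $u*y\leq x*y$ for $u\leq x$.

By \eqref{eq:mod-v}, the element $v^{\ell(x)+\ell(y)-\ell(z)}h_{x,y,z}$ lies in $\bbZ[v]$, and its constant term is nonzero exactly when $z=x*y$. The symmetry $v\mapsto v^{-1}$ of $h_{x,y,z}$ turns this into the assertion on degrees.
\end{proof}

\begin{proposition}\label{prop:defect}
Let $\Gamma$ be a left cell with distinguished involution $d$.
\begin{enumerate}
\item For $y\in\Gamma$ we have $d\leq y^{-1}*y$ and $2\ell(y)\geq\ell(d)+\af(d)$. The latter is an equality if and only if $y^{-1}*y=d$.
\item We have $\delta(\Gamma)\geq0$. If $\delta(\Gamma)=0$, then $y^{-1}*y=d$ for every shortest $y\in\Gamma$. If $\delta(\Gamma)>0$, then $y^{-1}*y\neq d$ for every $y\in\Gamma$.
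\end{enumerate}
\end{proposition}
\begin{proof}
For (i), apply Lemma \ref{lem:degree} to $h_{y^{-1},y,d}$, which has degree $\af(d)$ by (C1). Part (ii) follows from (i) and \eqref{eq:defect}.
\end{proof}

\subsection{Parabolic restriction}

\begin{lemma}\label{lem:parabolic}
\leavevmode
\begin{enumerate}
\item Let $\Gamma'$ be a left cell of $W_I$, and let $\Gamma$ be the left cell of $W$ containing it. Then $\delta(\Gamma)=\delta(\Gamma')$.
\item For a left cell $\Gamma_1\times\Gamma_2$ of $W_1\times W_2$, we have $\delta(\Gamma_1\times\Gamma_2)=\delta(\Gamma_1)+\delta(\Gamma_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By (C1) and (C2), the two cells have the same distinguished involution and the same $\af$-value. By (C3), every $y\in\Gamma$ can be written as $y=xy'$ with $x\in W^I$ and $y'\in\Gamma'$, so that $\ell(y)\geq\ell(y')$. Hence the minimal lengths in $\Gamma$ and $\Gamma'$ agree.

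(ii) The Kazhdan--Lusztig basis of $W_1\times W_2$ is the tensor product of the two bases. Therefore each term of \eqref{eq:defect} is additive.
\end{proof}

\section{A left cell of positive defect}\label{sec:example}

The involution $d$ of Theorem \ref{thm:main} is the word
\begin{equation}\label{eq:d}
d=10,\ 9,\ 3,\ 11,\ 5,\ 12,\ 8,\ 7,\ 2,\ 1,\ 4,\ 6.
\end{equation}
Row insertion gives
\[
P(d)=Q(d)=T=\begin{matrix}1&4&6\\2&5&7\\3&11&12\\8\\9\\10\end{matrix}
\]
and from \eqref{eq:d} we read off
\begin{equation}\label{eq:two-values}
r_d(3,10)=0,\qquad r_d(5,5)=3.
\end{equation}

For a word $u$, Lemma \ref{lem:minplus} says that
\begin{equation}\label{eq:cut}
r_{u*u^{-1}}(a,b)=\min_k\Bigl(\#\{i\leq k:u(i)>b\}+\#\{i>k:u(i)\leq a\}\Bigr).
\end{equation}

\begin{proposition}\label{prop:example}
Let $u\in S_{12}$ satisfy $P(u)=T$. If $r_{u*u^{-1}}(3,10)=0$, then $r_{u*u^{-1}}(5,5)\geq4$.
\end{proposition}
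\begin{proof}
The word $u$ is Knuth equivalent to $d$. Restriction to intervals and Greene's theorem give the following properties of $u$, each of which can be checked on \eqref{eq:d} or on $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sequences $(3,2,1)$, $(5,4)$, $(7,6)$ and $(11,12)$ are subsequences of $u$.
\item There is no increasing subsequence of length $4$, and there is a decreasing subsequence of length $6$.
\item The letters $1,\dots,7$ contain two disjoint increasing subsequences of length $3$.
\item The letters $4,\dots,12$ contain no decreasing subsequence of length $6$.
\end{enumerate}
Call the letters $1,2,3$ \emph{small}. By \eqref{eq:cut}, the hypothesis means that all small letters precede $11$ and $12$.

By (a), each of the two subsequences in (c) consists of a small letter, a letter in $\{4,5\}$ and a letter in $\{6,7\}$. Thus each of $4,5$ is preceded by a small letter, and each of $6,7$ is preceded by $4$ or $5$. If some $j\in\{4,5\}$ preceded $11$, then a small letter followed by $j,11,12$ would contradict (b). Hence $4,5,6,7$ all come after $11$. It follows that the letters $4,5,6,7,11,12$ come after all the small letters.

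Take a decreasing subsequence of length $6$. By (d) it contains a small letter, so it contains none of $4,5,6,7,11,12$. It must therefore be $10,9,8,3,2,1$.

We have found four disjoint pairs
\[
(10,3),\quad(9,2),\quad(8,1),\quad(11,5),
\]
in each of which a letter greater than $5$ precedes a letter at most $5$. Take $a=b=5$ in \eqref{eq:cut}. For every $k$, each pair contributes at least $1$ to the sum. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Every involution of $S_{12}$ is distinguished. For $y\in\Gamma$, the word $u=y^{-1}$ has insertion tableau $T$, and $y^{-1}*y=u*u^{-1}$. By Proposition \ref{prop:example} and \eqref{eq:two-values}, this element differs from $d$.

(ii) By (i), Proposition \ref{prop:defect} and Lemma \ref{lem:parabolic}(i), the group $W$ has a left cell of positive defect. Among the distinguished involutions of such cells, choose one, $d_0$, that is minimal in the Bruhat order.

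Suppose that $d_0=y^{-1}*y$, where $y$ is a shortest element of a left cell $\Gamma_1$. Let $d_1$ be the distinguished involution of $\Gamma_1$. Proposition \ref{prop:defect}(i) gives $d_1\leq d_0$. Since the cell of $d_0$ has positive defect, Proposition \ref{prop:defect}(ii) excludes $d_1=d_0$. So $d_1<d_0$, and $\delta(\Gamma_1)=0$ by minimality. But then $y^{-1}*y=d_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
(i) Given $\nu\vdash n-12$, choose an involution $d'\in S_{n-12}$ of shape $\nu$. By Lemma \ref{lem:parabolic}, the left cell of $S_n$ containing $(d,d')\in S_{12}\times S_{n-12}$ has positive defect. By Greene's theorem, its shape is the row-by-row sum $(3,3,3,1,1,1)+\nu$. Different $\nu$ give different shapes. Finally, $p(n-12)/p(n)\to1$ by the Hardy--Ramanujan asymptotic formula.

(ii) Apply Lemma \ref{lem:parabolic} to $(d,\dots,d)$ in the parabolic subgroup $S_{12}^{\lfloor n/12\rfloor}$.
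\end{proof}

Each value in \eqref{eq:two-values} is attained by some word with insertion tableau $T$. The first is attained by $10,9,8,3,2,1,11,5,4,12,7,6$, and the second by $10,3,2,11,5,4,12,9,8,7,6,1$. In both cases take $k=6$ in \eqref{eq:cut}. The rest of the paper shows that this is a general phenomenon.

\section{Springer fibres and hyperinvariant subspaces}\label{sec:springer}

Let $V=\mathbb C^n$, and let $N$ be a nilpotent endomorphism of $V$ with Jordan blocks of sizes $\lambda_1\geq\lambda_2\geq\cdots$. For subspaces $X,Y\subseteq V$, put $\rho(X,Y)=\dim X/(X\cap Y)$. For any third subspace $K$ we have
\begin{equation}\label{eq:triangle}
\rho(X,Y)\leq\rho(X,K)+\rho(K,Y).
\end{equation}

\subsection{Steinberg's theorem}

Let $\cB_N$ be the variety of $N$-stable complete flags in $V$. For $F\in\cB_N$, the Jordan types of the restrictions $N|_{F_j}$ define a standard tableau of shape $\lambda$. Denote by $\cB_P$ the set of flags with tableau $P$. We use the following results of Spaltenstein \cite{Spa76} and Steinberg \cite{Ste88}; see also \cite{vL00}.

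\begin{theorem}\label{thm:steinberg}
\leavevmode
\begin{enumerate}
\item Each $\cB_P$ is irreducible of dimension $n(\lambda)=\sum_i(i-1)\lambda_i$. The closures of the $\cB_P$ are the irreducible components of $\cB_N$.
\item For $(F,F')\in\cB_P\times\cB_Q$ and all $a,b$, we have
\[
\rho(F'_a,F_b)\leq r_{w_{P,Q}}(a,b),
\]
with equality on a dense open subset.
\end{enumerate}
\end{theorem}

\subsection{Hyperinvariant subspaces}

Let $Z$ be the algebra of endomorphisms of $V$ commuting with $N$. A subspace is \textbf{hyperinvariant} if it is stable under $Z$. These subspaces were classified in \cite{FHL77}, and we recall the part of the argument that we need.

\begin{lemma}\label{lem:hyper}
There are finitely many hyperinvariant subspaces. If $K$ is one of them and $k=\dim K$, then there is a standard tableau $R$ of shape $\lambda$ such that $G_k=K$ for all $G\in\cB_R$.
\end{lemma}
\begin{proof}
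Write $V=\bigoplus_iV_i$ with $V_i\cong\mathbb C[N]/(N^{\lambda_i})$. The projections onto the $V_i$ lie in $Z$. Hence
\[
K=\bigoplus_iN^{\lambda_i-\kappa_i}V_i
\]
for some integers $0\leq\kappa_i\leq\lambda_i$. This gives finiteness.

Let $i<j$. The module injection $V_j\to V_i$ defines an element of $Z$, so $\kappa_i\geq\kappa_j$. The module surjection $V_i\to V_j$ likewise gives $\lambda_i-\kappa_i\geq\lambda_j-\kappa_j$. Thus $\kappa$ and $\lambda-\kappa$ are partitions. They are the Jordan types of $N$ on $K$ and on $V/K$.

The closed subset $\{G\in\cB_N:G_k=K\}$ is the product of the varieties of stable flags in $K$ and in $V/K$. By Theorem \ref{thm:steinberg}(i), its dimension is $n(\kappa)+n(\lambda-\kappa)=n(\lambda)$. It therefore contains an irreducible component of $\cB_N$.
\end{proof}

\subsection{Inflation}

Fix $t\geq1$. For $w\in S_n$, let $w^{(t)}\in S_{tn}$ be obtained by replacing each letter $j$ with the word $tj,tj-1,\dots,tj-t+1$. Then
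\begin{equation}\label{eq:inflate-rank}
r_{w^{(t)}}(ta,tb)=t\,r_w(a,b),\qquad (w^{(t)})^{-1}=(w^{-1})^{(t)}.
\end{equation}

For a standard tableau $P$, let $P^{(t)}$ be the standard tableau such that, for each $j$, the shape of $P^{(t)}|_{\leq tj}$ is the shape of $P|_{\leq j}$ with every row repeated $t$ times. Two consecutive prescribed shapes differ by $t$ boxes in a single column. So this condition determines $P^{(t)}$ uniquely.

\begin{lemma}\label{lem:inflate}
We have $(w_{P,Q})^{(t)}=w_{P^{(t)},Q^{(t)}}$.
\end{lemma}
\begin{proof}
Put $w=w_{P,Q}$. A decreasing subsequence of $w$ inflates to one of $w^{(t)}$. Conversely, a decreasing subsequence of $w^{(t)}$ is contained in the inflation of one of $w$. Hence the largest size of a union of $k$ decreasing subsequences on the letters $\leq tj$ of $w^{(t)}$ is $t$ times the corresponding number for the letters $\leq j$ of $w$. Greene's theorem gives $P(w^{(t)})=P^{(t)}$. Applying this to $w^{-1}$ gives $Q(w^{(t)})=Q^{(t)}$.
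\end{proof}

\subsection{Noncommutative rank}

The next statement combines the theorem of Fortin and Reutenauer \cite{FR04} with the description of noncommutative rank by matrix blow-ups in \cite{IQS17}. The rectangular case reduces to the square case by adding zero rows or columns.

\begin{theorem}\label{thm:ncrank}
Let $X,Y$ be finite-dimensional complex vector spaces, and let $\cA\subseteq\Hom(X,Y)$ be a linear subspace. Put
\[
m=\min_{U\subseteq X}\bigl(\dim X-\dim U+\dim\cA U\bigr),
\]
where $U$ runs over the subspaces of $X$. Then, for some $t\geq1$, the space $M_t(\cA)\subseteq\Hom(X^{\oplus t},Y^{\oplus t})$ contains a map of rank $tm$.
\end{theorem}

The following proposition is the main step towards Theorem \ref{thm:minmax}.

\begin{proposition}\label{prop:shrunk}
Let $F\in\cB_P$, $F'\in\cB_Q$ and $0\leq a,b\leq n$. There is a hyperinvariant subspace $K$ such that
\[
\rho(F'_a,K)+\rho(K,F_b)\leq r_{w_{P,Q}}(a,b).
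\]
\end{proposition}
\begin{proof}
Let $\cA$ be the image of $Z$ in $\Hom(F'_a,V/F_b)$, and take $m$ and $t$ from Theorem \ref{thm:ncrank}. The algebra $M_t(Z)$ is the commutant of $N^{\oplus t}$ in $V^{\oplus t}$, and it maps onto $M_t(\cA)$. Having rank at least $tm$ is an open condition. So there is an invertible $g\in M_t(Z)$ with
\begin{equation}\label{eq:big-rank}
\rho\bigl(g(F'_a)^{\oplus t},F_b^{\oplus t}\bigr)\geq tm.
\end{equation}

Refine the partial flags $(F_j^{\oplus t})_j$ and $(g(F'_j)^{\oplus t})_j$ to complete flags in $V^{\oplus t}$. Since $NF_j\subseteq F_{j-1}$ and $NF'_j\subseteq F'_{j-1}$, the refinements are stable under $N^{\oplus t}$. The Jordan type on $F_j^{\oplus t}$ is that on $F_j$ with each part repeated $t$ times, and similarly for $g(F'_j)^{\oplus t}$. The tableaux of the refinements are therefore $P^{(t)}$ and $Q^{(t)}$.

Apply Theorem \ref{thm:steinberg}(ii) to $N^{\oplus t}$. Together with \eqref{eq:big-rank}, Lemma \ref{lem:inflate} and \eqref{eq:inflate-rank}, it gives
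\[
tm\leq r_{w_{P^{(t)},Q^{(t)}}}(ta,tb)=t\,r_{w_{P,Q}}(a,b).
\]
Hence $m\leq r_{w_{P,Q}}(a,b)$.

Choose $U\subseteq F'_a$ attaining the minimum $m$, and put $K=ZU$. This subspace is hyperinvariant. We have $U\subseteq F'_a\cap K$ and $\cA U=(K+F_b)/F_b$. Therefore
\[
\rho(F'_a,K)+\rho(K,F_b)\leq(a-\dim U)+\dim\cA U=m.\qedhere
\]
\end{proof}

\section{The min--max theorem}\label{sec:minmax}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:minmax}]
Fix $a$ and $b$. Let $R$ be any standard tableau of shape $\lambda$, and let $G\in\cB_R$. For a generic pair $(F,F')\in\cB_P\times\cB_Q$ and every $k$, Theorem \ref{thm:steinberg}(ii) and \eqref{eq:triangle} give
\begin{align*}
r_{w_{P,Q}}(a,b)=\rho(F'_a,F_b)&\leq\rho(F'_a,G_k)+\rho(G_k,F_b)\\
&\leq r_{w_{R,Q}}(a,k)+r_{w_{P,R}}(k,b).
\end{align*}
By Lemma \ref{lem:minplus}, we obtain $r_{w_{P,Q}}(a,b)\leq r_{w_{P,R}*w_{R,Q}}(a,b)$.

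For the reverse inequality, choose $F\in\cB_P$ and $F'\in\cB_Q$ such that, for every hyperinvariant $K$, the numbers $\rho(K,F_b)$ and $\rho(F'_a,K)$ take their largest possible values on $\cB_P$ and $\cB_Q$. This is possible because these are finitely many nonempty open conditions on irreducible varieties.

Take $K$ from Proposition \ref{prop:shrunk}, put $k=\dim K$, and take $R$ from Lemma \ref{lem:hyper}. Every flag $G\in\cB_R$ has $G_k=K$. By Theorem \ref{thm:steinberg}(ii) and the choice of $F$ and $F'$,
\[
r_{w_{R,Q}}(a,k)=\rho(F'_a,K),\qquad r_{w_{P,R}}(k,b)=\rho(K,F_b).
\]
Lemma \ref{lem:minplus} now gives
\[
r_{w_{P,R}*w_{R,Q}}(a,b)\leq\rho(F'_a,K)+\rho(K,F_b)\leq r_{w_{P,Q}}(a,b).\qedhere
\]
\end{proof}

\subsection{Application to distinguished involutions}

\begin{proof}[Proof of Corollary \ref{cor:meet}]
Let $P$ be the common recording tableau of the elements of $\Gamma$. Then $d=w_{P,P}$. The elements of $\Gamma$ are the $y=w_{R,P}$, and
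\[
y^{-1}*y=w_{P,R}*w_{R,P}.
\]

(i) By Theorem \ref{thm:minmax}, the function $r_d$ is the pointwise minimum of the functions $r_{y^{-1}*y}$ for $y\in\Gamma$. So an element of $S_n$ lies below all the $y^{-1}*y$ if and only if it lies below $d$. In particular, the set of these products has a least element if and only if it contains $d$. By Proposition \ref{prop:defect}(ii), this is equivalent to Conjecture \ref{conj} for $\Gamma$.

(ii) Suppose that $\lambda$ has $h$ rows of equal length. In the proof of Lemma \ref{lem:hyper}, both $\kappa$ and $\lambda-\kappa$ are weakly decreasing, so $\kappa_1=\dots=\kappa_h$. Hence the hyperinvariant subspaces are the $\ker N^j$.

Let $R$ be the tableau filled column by column. Every $G\in\cB_R$ satisfies $G_{jh}=\ker N^j$ for $0\leq j\leq\lambda_1$. This single tableau can therefore be used for all $(a,b)$ in the proof of Theorem \ref{thm:minmax}. Thus $d=w_{P,R}*w_{R,P}$, and Proposition \ref{prop:defect}(ii) finishes the proof.
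\end{proof}

By Proposition \ref{prop:defect}(i), the distinguished involution of a left cell $\Gamma$ is a lower bound for the elements $y^{-1}*y$, $y\in\Gamma$, in every Coxeter group of finite rank. We do not know whether it is always the greatest lower bound outside finite type $A$.

\end{document}
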